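\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mbarzn}{\overline{\mathcal M}_{0,n}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\widetilde P}
\renewcommand{\Re}{\operatorname{Re}}

\title{Real-rootedness of the Poincar\'e polynomials of $\overline{\mathcal M}_{0,n}$:\\
a half-plane proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'erczi and Kiem that the Poincar\'e
polynomial
\[
  P_n(t)=\sum_{i=0}^{n-3}\dim H^{2i}(\Mbarzn;\QQ)\,t^i
\]
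has simple negative roots, which strictly interlace those of $P_{n+1}(t)$.
Differentiating the generating function of the Keel--Manin--Getzler recurrence
exhibits $q^{3-n}P_n(q^2)$ as the constant term of a polynomial $Q_n(y)$, a
rescaled form of the B\'erczi--Kiem deformation. For $\Re q>0$, the argument
of the Gauss--Lucas theorem shows that all roots of $Q_n$ have negative real
part, so the constant term is not zero. This proves real-rootedness.
Simplicity and interlacing come from the same inequality, and the method also
applies to the Fulton--MacPherson spaces $\PP^1[n]$.
\end{abstract}

\maketitle

\section{Introduction}

Stable rational curves with $n\ge3$ marked points are parametrized by the
Deligne--Mumford--Knudsen space $\Mbarzn$, a smooth projective variety of
dimension $n-3$ \cite{DM,Knudsen}. Keel \cite{Keel} determined its cohomology
ring, which is concentrated in even degrees. Its Betti numbers are therefore
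the coefficients of
\[
  P_n(t)=\sum_{i=0}^{n-3}b_{n,i}t^i,\qquad b_{n,i}=\dim H^{2i}(\Mbarzn;\QQ).
\]
The purpose of this paper is to give a simpler proof of the following results
of B\'erczi and Kiem \cite{BK1}.

\begin{theorem}\label{thm:main}
All roots of $P_n(t)$ are real for $n\ge3$. For $n\ge4$ there are $n-3$ of
them, and they are simple and negative.
\end{theorem}

\begin{theorem}[Strict interlacing]\label{thm:interlacing}
For $n\ge4$, the roots $\tau_1<\dots<\tau_{n-3}$ of $P_n$ and the roots
$\sigma_1<\dots<\sigma_{n-2}$ of $P_{n+1}$ satisfy
\[
  \sigma_1<\tau_1<\sigma_2<\dots<\tau_{n-3}<\sigma_{n-2}<0.
\]
\end{theorem}

Newton's inequalities \cite[\S2.22]{HLP} turn Theorem \ref{thm:main} into a
statement about Betti numbers.

\begin{corollary}[Ultra-log-concavity]
The sequence $b_{n,i}/\binom{n-3}{i}$, $0\le i\le n-3$, is log-concave.
\end{corollary}

We also recover their real-rootedness theorem for the Fulton--MacPherson space
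$\PP^1[n]$ (Theorem \ref{thm:FM}).

\bigskip

Real-rootedness of $P_n$ was conjectured by Aluffi, Chen and Marcolli
\cite{ACM}, who established $\gamma$-positivity and an asymptotic form of
ultra-log-concavity. The proof in \cite{BK1}, found with the AI system
Co-Mathematician, introduces polynomials $F_m(y,t)$ with
$F_m(1,t)=P_{m+1}(t)$. This identity is obtained by solving a partial
differential equation. The real roots of $F_m(\,\cdot\,,t)$ are then followed
as $t$ runs from $0$ to $-\infty$, and each positive root is shown to pass
through $1$. In a sequel \cite{BK2}, the same authors interpret $F_m$ through
the boundary stratification. This gives a geometric proof of the identity and
leaves the analysis of the roots unchanged.

\bigskip

Our only input on $\Mbarzn$ is the recurrence which goes back to Keel, Manin
and Getzler \cite{Keel,Manin95,Getzler}, in the form used in \cite{BK1}:
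$P_3=1$ and
\begin{equation}\label{eq:rec}
  P_n(t)=(1+t)P_{n-1}(t)+t\sum_{j=3}^{n-2}\binom{n-2}{j-1}P_j(t)P_{n+1-j}(t)
  \qquad(n\ge4).
\end{equation}
By induction, $P_n$ is monic of degree $n-3$ and $P_n(0)=1$.

The idea is to exclude roots off the negative axis, instead of looking for
roots on it. Every $t\in\CC\setminus(-\infty,0]$ equals $q^2$ for some $q$
with $\Re q>0$. We construct polynomials $Q_n(y)$ with
$Q_n(0)=q^{3-n}P_n(q^2)$ and
\[
  \frac{Q_{n+1}(y)}{(y+q)(y+q^{-1})\,Q_n(y)}
  =\frac{n-2}{y+y^{-1}+q+q^{-1}}+\sum_{r}\frac1{y-r},
\]
where $r$ runs over the roots of $Q_n$. If these roots have negative real
part, the right-hand side has positive real part for $\Re y\ge0$. The roots of
$Q_{n+1}$ then have negative real part too, and in particular none of them is
$0$.

The polynomials $Q_n$ are the deformation of \cite{BK1} in different
coordinates (see Section \ref{sec:comparison}), although we use no result
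about that deformation. Our contribution is their direct derivation from
\eqref{eq:rec} and the half-plane property. The tools are classical. Writing
higher derivatives as polynomials in one function is the method of derivative
polynomials \cite{Hoffman}. The estimate of the logarithmic derivative is the
one which proves the Gauss--Lucas theorem, and Lemma \ref{lem:boundary} is a
standard property of Brune's positive real functions \cite{Brune}. For
half-plane properties of other sequences defined by differential recurrences,
see \cite{CHY,DZ}.

\section{The recurrence and its derivative polynomials}

Fix a complex number $q\ne0$ and put
\[
  c=q+q^{-1},\qquad R(y)=1+cy+y^2=(y+q)(y+q^{-1}).
\]

\begin{definition}
The polynomials $Q_n\in\CC[y]$, $n\ge3$, are given by
\begin{equation}\label{eq:Q}
  Q_3=R,\qquad Q_{n+1}=(n-2)\,y\,Q_n+R\,Q_n'.
\end{equation}
\end{definition}

Each step raises the degree by one and multiplies the leading coefficient by
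$2n-3$, so $\deg Q_n=n-1$. For instance,
\[
  Q_4=(3y+c)R,\qquad Q_5=(15y^2+10cy+c^2+3)R,
\]
and $q^2Q_5(0)=1+5q^2+q^4=P_5(q^2)$.

\begin{proposition}[Constant terms]\label{prop:constant}
For all $n\ge3$ we have $Q_n(0)=q^{3-n}P_n(q^2)$.
\end{proposition}

\begin{proof}
Let $p_n=q^{3-n}P_n(q^2)$. Then $p_3=1$, and \eqref{eq:rec} becomes
\[
  p_n=c\,p_{n-1}+\sum_{j=3}^{n-2}\binom{n-2}{j-1}p_j\,p_{n+1-j}\qquad(n\ge4).
\]
For the formal power series $u=\sum_{n\ge3}p_n\,x^{n-1}/(n-1)!$, comparison of
the coefficients of $x^{n-2}/(n-2)!$ shows that this says
\begin{equation}\label{eq:ode}
  u'=x+cu+uu'.
\end{equation}
Differentiating once gives $(1-u)u''=R(u')$, which is the case $n=3$ of
\begin{equation}\label{eq:deriv}
  (1-u)^{n-2}\,u^{(n-1)}=Q_n(u').
\end{equation}
If \eqref{eq:deriv} holds for $n$, applying $(1-u)\frac{d}{dx}$ to it gives
\[
  (1-u)^{n-1}u^{(n)}-(n-2)\,u'\,Q_n(u')=R(u')\,Q_n'(u'),
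\]
which is \eqref{eq:deriv} for $n+1$. Now set $x=0$ in \eqref{eq:deriv} and use
$u(0)=u'(0)=0$ and $u^{(n-1)}(0)=p_n$.
\end{proof}

\section{A half-plane theorem for the derivative polynomials}

Suppose now that $q\neq0$ and $\Re q\ge0$. Since $\Re z$ and $\Re z^{-1}$
always have the same sign, $\Re q^{-1}$ and $\Re c$ have the sign of $\Re q$.
Let
\[
  H=\begin{cases}
     \{y:\Re y\ge0\}&\text{if }\Re q>0,\\
     \{y:\Re y>0\}&\text{if }\Re q=0.
    \end{cases}
\]
The second case is needed only for simplicity of the roots and interlacing.

\begin{proposition}[Half-plane property]\label{prop:half}
For all $n\ge3$ and $y\in H$,
\[
  Q_n(y)\ne0\qquad\text{and}\qquad\Re\frac{Q_{n+1}(y)}{R(y)Q_n(y)}>0.
\]
\end{proposition}

\begin{proof}
The roots $-q$ and $-q^{-1}$ of $Q_3=R$ lie outside $H$. Assume that the roots
$r_1,\dots,r_{n-1}$ of $Q_n$, listed with multiplicity, lie outside $H$, and
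let $y\in H$. By \eqref{eq:Q},
\[
  \frac{Q_{n+1}(y)}{R(y)Q_n(y)}
  =(n-2)\frac{y}{R(y)}+\sum_{k=1}^{n-1}\frac1{y-r_k}.
\]
The quotient $y/R(y)$ is either $0$ or the reciprocal of $y+c+y^{-1}$, so its
real part is nonnegative. Each $y-r_k$ has positive real part, and hence so
does its reciprocal. This proves the inequality for $n$. It follows that
$Q_{n+1}$ has no root in $H$, which completes the induction.
\end{proof}

To deal with multiplicities, we recall how a function with positive real part
behaves on the boundary of the half-plane.

\begin{lemma}[Behavior on the imaginary axis]\label{lem:boundary}
Let $f$ be a rational function which is finite and has positive real part on
$\Re z>0$. Then the zeros and poles of $f$ on the imaginary axis are simple,
and the residue at each such pole is a positive real number.
\end{lemma}

\begin{proof}
Let $\Re z_0=0$ and write $f(z)=a(z-z_0)^k(1+o(1))$ as $z\to z_0$, with
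$a\ne0$ and $k\in\mathbb Z$. Approaching $z_0$ along the ray
$z_0+\varepsilon e^{i\theta}$, we find that $\Re(ae^{ik\theta})\ge0$ for
$|\theta|<\pi/2$. The points $ae^{ik\theta}$ sweep out an arc of angle $|k|\pi$
with midpoint $a$. This arc can stay in the closed right half-plane only if
$|k|\le1$, and when $|k|=1$ only if $a>0$.
\end{proof}

\section{Real-rootedness, simplicity and interlacing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The roots are negative.} If $t\in\CC\setminus(-\infty,0]$, write $t=q^2$
with $\Re q>0$. Then $0\in H$, so $P_n(t)=q^{n-3}Q_n(0)\ne0$ by Propositions
\ref{prop:constant} and \ref{prop:half}. As $P_n(0)=1$, all roots of $P_n$ lie
in $(-\infty,0)$.

\smallskip
\emph{Consecutive polynomials have no common root.} Otherwise choose $n$
minimal such that $P_n$ and $P_{n+1}$ have a common root $\tau$. Then $n\ge4$,
$\tau<0$ and $P_{n-1}(\tau)\ne0$. Take $q=i\sqrt{-\tau}$. By Proposition
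\ref{prop:constant} and \eqref{eq:Q},
\[
  Q_{n-1}(0)\ne0,\qquad Q_n(0)=0,\qquad Q_n'(0)=Q_{n+1}(0)=0.
\]
Thus $Q_n/(RQ_{n-1})$ has a multiple zero at $y=0$. By Proposition
\ref{prop:half} it has positive real part on $\Re y>0$, and this contradicts
Lemma \ref{lem:boundary}.

\smallskip
\emph{The roots are simple.} Proposition \ref{prop:half} at $y=0$, together
with Proposition \ref{prop:constant}, says that the rational function
\[
  g(q)=\frac{P_{n+1}(q^2)}{q\,P_n(q^2)}
\]
is finite and has positive real part on $\Re q>0$. Let $\tau$ be a root of
$P_n$ of multiplicity $k$. Since $\tau<0$ and $P_{n+1}(\tau)\ne0$, the function
$g$ has a pole of order $k$ at $i\sqrt{-\tau}$. Lemma \ref{lem:boundary} gives
$k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interlacing}]
The residue of $g$ at $i\sqrt{-\tau_j}$ equals
$P_{n+1}(\tau_j)/\bigl(2\tau_jP_n'(\tau_j)\bigr)$, and it is positive by Lemma
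\ref{lem:boundary}. So $P_{n+1}(\tau_j)$ and $P_n'(\tau_j)$ have opposite
signs. We conclude with the usual sign count, as in \cite{BK1}. Put $d=n-3$.
Since $P_n$ is monic with simple roots, $P_n'(\tau_j)$ has sign $(-1)^{d-j}$,
and so $P_{n+1}(\tau_j)$ has sign $(-1)^{d+1-j}$. Moreover, $P_{n+1}$ has sign
$(-1)^{d+1}$ near $-\infty$, and $P_{n+1}(0)=1$. Hence $P_{n+1}$ has a root in
each of the $d+1$ intervals
$(-\infty,\tau_1),(\tau_1,\tau_2),\dots,(\tau_d,0)$, and these are all its
roots.
\end{proof}

\section{The Fulton--MacPherson compactification}

Let $\PP^1[n]$ be the Fulton--MacPherson compactification \cite{FM} of the
space of $n$ distinct ordered points on $\PP^1$, and let
$\Pt_n(t)=\sum_i\dim H^{2i}(\PP^1[n];\QQ)\,t^i$. We use Manin's formula
\cite[IV, (4.24)]{Manin99}:
\begin{equation}\label{eq:Manin}
  1+\sum_{n\ge1}\Pt_n(t)\frac{x^n}{n!}
  =\Bigl(1+x+\sum_{n\ge3}P_n(t)\frac{x^{n-1}}{(n-1)!}\Bigr)^{t+1}.
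\end{equation}

\begin{theorem}[B\'erczi--Kiem \cite{BK1}]\label{thm:FM}
For $n\ge1$, all roots of $\Pt_n(t)$ are real and negative.
\end{theorem}

\begin{proof}
Let $\Re q>0$, and replace $(x,t)$ by $(x/q,q^2)$ in \eqref{eq:Manin}. The
result is the series $w=z^{q^2+1}$, where $z=1+x/q+u/q^2$. From \eqref{eq:ode}
we get $(1-u)z'=z/q$, and hence $(1-u)w'=cw$. Applying $(1-u)\frac d{dx}$
repeatedly, as in Proposition \ref{prop:constant}, gives
\[
  (1-u)^nw^{(n)}=c\,w\,T_n(u'),\qquad\text{where}\quad
  T_1=1,\quad T_{n+1}=(ny+c)T_n+R\,T_n'.
\]
At $x=0$ this reads $q^{-n}\Pt_n(q^2)=c\,T_n(0)$. If $T_n$ has no root in
$H=\{\Re y\ge0\}$, then for $y\in H$
\[
  \frac{T_{n+1}(y)}{R(y)T_n(y)}
  =\frac1{y+(y+c)^{-1}}+(n-1)\frac y{R(y)}+\sum_r\frac1{y-r},
\]
where $r$ runs over the roots of $T_n$ with multiplicity. The first term has
positive real part and the others have nonnegative real part, so $T_{n+1}$ has
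no root in $H$ either. Thus $T_n(0)\ne0$ for all $n$. Since $c\ne0$, it follows
that $\Pt_n$ has no root outside $(-\infty,0]$. Finally, $\Pt_n(0)=1$.
\end{proof}

\section{Comparison with the original proof}\label{sec:comparison}

The deformation in \cite{BK1} is defined by $F_1=1$ and
\[
  F_{m+1}(y,t)=(my-m+1)F_m(y,t)+y(y+t-1)\,\partial_yF_m(y,t).
\]
It is related to our polynomials by
\[
  Q_n(y)=q^{2-n}\,(y+q)\,F_{n-1}(1+qy,\,q^2),
\]
because the right-hand side equals $R$ for $n=3$ and satisfies \eqref{eq:Q}.
The two proofs thus study the same family, and they differ in two ways.

First, in \cite{BK1} the link between $F_m$ and $P_n$ requires a second
generating function, a partial differential equation and its integration along
characteristics, while \cite{BK2} obtains it from the forgetful morphisms
between boundary strata. Here it comes from differentiating \eqref{eq:ode}.

Second, for real $t<0$ one has to \emph{produce} $n-3$ roots. This takes a
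weighted Rolle argument, continuity of the roots in $t$, a limit at $t=0$, and
a rescaled limit at $t=-\infty$ with a second Rolle argument. For $t$ off the
negative axis one only has to show that a single number $Q_n(0)$ is nonzero,
and the one induction in Proposition \ref{prop:half} does so.

B\'erczi and Kiem point out that $F_m(y,t)$ is not, in general, a real stable
polynomial. In the present coordinates a stability property does hold. Every
$c$ with $\Re c>0$ has the form $q+q^{-1}$ with $\Re q>0$. So Proposition
\ref{prop:half} shows that $Q_n$, regarded as an element of $\mathbb Z[y,c]$,
is Hurwitz stable: it does not vanish when $\Re y>0$ and $\Re c>0$.

\end{document}
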